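\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\jp}[1]{\langle #1\rangle}

\title[Increasing stability for bounded conductivity tensors]{Increasing stability for bounded measurable anisotropic conductivities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Cauchy data of the Maxwell system at one frequency $\omega$ determine an arbitrary bounded measurable conductivity tensor with Lipschitz stability in $H^{-1/2}$, up to an error $C\omega^{-1/2}$. The permittivity and permeability are constant. The conductivity need not be small, continuous or isotropic. For near field data the Lipschitz constant does not depend on $\omega$, and the error term is optimal. We also prove a local H\"older estimate from measurements near one convex boundary point.
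\end{abstract}
\maketitle

\section{Introduction}

This paper shows that electromagnetic measurements at one high frequency determine every bounded conductivity tensor stably, down to a fixed multiple of the wavelength. The only a priori information is an upper bound for the conductivity. Our starting point is the work of Isakov, Lai and Wang \cite{ILW}. They proved increasing stability for scalar conductivities that are small in a Sobolev space of high order and agree near the boundary. They asked whether smallness can be removed and whether partial data can be used.

The situation at zero frequency is very different. A smooth scalar conductivity is uniquely determined \cite{SU}, but the stability is only logarithmic \cite{A,M}. A smooth tensor is determined only up to a change of variables \cite{O1,CFKU}. For bounded measurable conductivities in three dimensions, uniqueness fails even in the scalar case \cite{O2}. For the Maxwell system at a fixed frequency, uniqueness and logarithmic stability for regular scalar coefficients were proved in \cite{OPS,Ca}.

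Most results on increasing stability concern a Schr\"odinger potential whose size does not depend on the frequency; see \cite{I,INUW}, the lower bounds in \cite{KUW}, and the Lipschitz estimates for band-limited differences in \cite{LTS}. Scattering by such a potential becomes weak as $\omega\to\infty$. A conductivity enters the second order equation multiplied by $\omega$, so its effect stays of order one. The linearized conductivity problem is treated in \cite{ILX}. For the refractive index there are estimates with constants exponential in the frequency \cite{NUW}, and sharper ones for planar media under conditions on the rays \cite{QXZZ}. We know of no earlier estimate with polynomial constants for large conductivities without regularity.

Geometrical optics is not enough for our problem, because a bounded conductivity may oscillate on the scale of the wavelength and reflect a wave strongly. We use instead complex geometrical optics (CGO) solutions whose remainders are constructed in a space with a Gaussian weight. A strong weight makes multiple scattering a small perturbation. We then average the integral identity over pairs of complex frequencies. The error terms become Hilbert--Schmidt norms, which are unaffected by the roughness of the conductivities and involve their difference only through its $H^{-1/2}$ norm.

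For tensors there is a further difficulty. The weight selects waves tangent to its level sets. In general these waves see three of the six components well and the other three very weakly. We recover the weak components from the analyticity of the Fourier transform. The error term that is linear in the conductivity is too large for this step. An integration by parts shows that it is, up to a smaller error, itself the Fourier transform of a small tensor field.

Several of these ideas have precedents. Convex exponential weights were used to invert ray transforms by Uhlmann and Vasy \cite{UV}, and Gaussian weights were used to remove a smallness condition in Calder\'on's problem by Caro and Rogers \cite{CR}. Averaging over complex frequencies is due to Haberman and Tataru \cite{HT}. For smooth tensors the high frequency limit of our problem is the polarization tomography of Novikov and Sharafutdinov \cite{NS}. The need to weight tensor components differently appears in the local inversion of the transverse ray transform by Uhlmann and Zhai \cite{UZ}. We do not use the results of these papers.

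Section 2 states the results. Section 3 contains estimates for complex exponentials. In Section 4 we construct the CGO solutions and prove the theorems.

\section{Preliminaries and main results}

Let $B_r=\{x\in\R^3:|x|<r\}$ and let $\Omega\subset B_1$ be a Lipschitz domain. We write $\|\cdot\|_{(t)}$ for the norm of $H^t(\R^3)$, and $\jp{\xi}=(1+|\xi|^2)^{1/2}$. The dot product on $\C^3$ is bilinear and $\zeta^2=\zeta\cdot\zeta$.

A \emph{conductivity} is a bounded measurable function $\sigma$ that vanishes outside $\Omega$ and takes values in the symmetric $3\times3$ matrices. Complex entries are allowed. As in \cite{ILW}, the permittivity and permeability equal $1$, so the Maxwell equations are
\begin{equation}\label{max}
\curl E=i\omega H,\qquad \curl H=-i\omega E+\sigma E .
\end{equation}
Throughout, $\sigma_1,\sigma_2$ are conductivities and
\[
\|\sigma_j\|_\infty\le M,\qquad M\ge1,\qquad \omega\ge1,\qquad f=\sigma_1-\sigma_2 .
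\]

\subsection{Cauchy data}

Give $H(\curl;\Omega)$ the norm $(\|v\|_{L^2}^2+\omega^{-2}\|\curl v\|_{L^2}^2)^{1/2}$, and give the tangential traces $\nu\times v$ the quotient norm. Let $\mathcal C_j$ be the set of pairs $(\nu\times E,\nu\times H)$, where $E,H\in H(\curl;\Omega)$ solve \eqref{max} with $\sigma=\sigma_j$. Put
\[
\epsilon=\sup_{0\ne c_1\in\mathcal C_1}\ \inf_{c_2\in\mathcal C_2}\frac{\|c_1-c_2\|}{\|c_1\|}.
\]
This is at most $C\omega$ times the distance used in \cite{ILW}.

\begin{theorem}\label{main}
For every $t\ge0$ there is a constant $C$, depending only on $M$ and $t$, such that
\begin{equation}\label{est}
\|f\|_{(-1/2)}\le C\bigl(\omega\epsilon+\omega^{-1/2-t}\|f\|_{(t)}+\omega^{-2}\|f\|_\infty\bigr).
\end{equation}
In particular, with $C$ depending only on $M$,
\[
\|\sigma_1-\sigma_2\|_{(-1/2)}\le C(\omega\epsilon+\omega^{-1/2}).
\]
\end{theorem}

An oscillation of unit amplitude on the scale of the wavelength has $H^{-1/2}$ norm about $\omega^{-1/2}$. The last term therefore expresses the diffraction limit.

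\begin{corollary}\label{cor}
{\rm(a)} If $\mathcal C_1=\mathcal C_2$ for an unbounded set of frequencies, then $\sigma_1=\sigma_2$.

{\rm(b)} There is $C=C(M)$ with the following property. If $f$ is constant on each cube of a grid of side $d\le1$, and $\omega d\ge C$, then $\|f\|_{L^2}\le Cd^{-1/2}\omega\epsilon$.
\end{corollary}

In (b) the frequency can be chosen so that the Lipschitz constant is polynomial in the number of cells. At zero frequency it grows exponentially \cite{R}.

\subsection{Near field data}

Here we assume that $\sigma_1,\sigma_2$ are real and positive semidefinite. For compactly supported $J\in L^2(\R^3;\C^6)$, let $R_jJ=(E,H)$ be the outgoing solution of
\begin{equation}\label{source}
(-i\omega E-\curl H+\sigma_jE,\ -i\omega H+\curl E)=J\quad\text{in }\R^3 .
\end{equation}
Its existence is recalled in Section~\ref{proofs}. If the sources and receivers fill an open set $D\subset B_2\setminus\overline\Omega$, the error in the data is
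\[
\epsilon_D=\|R_1-R_2\|_{L^2(D)\to L^2(D)} .
\]

\begin{theorem}\label{near}
Let $D=B_2\setminus\overline{B_1}$. Then \eqref{est} holds with $\epsilon_D$ in place of $\omega\epsilon$. In particular,
\[
\|\sigma_1-\sigma_2\|_{(-1/2)}\le C(M)\,(\epsilon_D+\omega^{-1/2}).
\]
The last term is optimal: for all large $\omega$ there are scalar conductivities $0\le\sigma_j\le2$ with $\epsilon_D\le C\omega^{-1}$ and $\|f\|_{(-1/2)}\ge C^{-1}\omega^{-1/2}$.
\end{theorem}

\begin{theorem}\label{local}
Suppose that $\overline\Omega\cap\partial B_1=\{x_0\}$. Let $V\subset B_2$ be any open neighborhood of $x_0$, and let $D=V\setminus\overline\Omega$. There are $\chi_0\in C_0^\infty(\R^3)$, equal to $1$ near $x_0$ and depending only on $\Omega$ and $V$, and $C=C(M,\Omega,V)$ such that
\[
\|\chi_0(\sigma_1-\sigma_2)\|_{(-1/2)}\le C(\epsilon_D+\omega^{-1/2})^{1/4}.
\]
\end{theorem}

After a translation and a dilation, this applies at every boundary point of a smooth convex body with positive curvature. Nothing is assumed about $f$ near the boundary.

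\section{Averaged estimates for complex exponentials}

We use a large parameter $\rho$ and
\[
h=\rho^{-K},\qquad k\ge h^{-4},
\]
where $K\ge10$ is an absolute constant fixed in Section 4. The notation $X\lesssim Y$ means $X\le CY$ with $C$ depending only on $K$ and $t$. Norms of functions on $\C^3$ are $L^2$ norms. For $\theta\in S^2$ and $\zeta\in\C^3$ put
\[
P_\theta=I-\theta\otimes\theta,\qquad \Pi(\zeta)=I-k^{-2}\zeta\otimes\zeta,\qquad w(\zeta)=1+\frac{|\zeta^2-k^2|+|\zeta|}{k}.
\]
Since $|\zeta|^2=\re\zeta^2+2|\im\zeta|^2$, we have
\begin{equation}\label{Pi}
|\Pi(\zeta)|\lesssim 1+k^{-2}|\im\zeta|^2+k^{-1}w(\zeta).
\end{equation}
We always write $Z=\xi+iy$ with $\xi,y\in\R^3$, and $\alpha=\jp{\theta\cdot y}$.

\subsection{Superpositions of exponentials}

Let $\cH=L^2(\R^3,e^{-|x|^2}dx)$ and
\[
\psi_\zeta(x)=e^{i\zeta\cdot x-|\im\zeta|^2/2},\qquad \cS c=\int_{\C^3}c(\zeta)\psi_\zeta\,d\zeta .
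\]
Note that $e^{-|x|^2/2}|\psi_\zeta|=e^{-|x+\im\zeta|^2/2}$. By Plancherel's theorem, $\cS:L^2(\C^3)\to\cH$ is bounded and $\cS\cS^*$ is a positive multiple of the identity. Define
\begin{equation}\label{T}
\cT\varphi(Z)=e^{-|y|^2/4}\int\varphi\, e^{iZ\cdot x}dx=\int (e^{|x|^2}\varphi)\,e^{i\xi\cdot x-|x+y/2|^2}dx .
\end{equation}
Then $\cT(\partial_l\varphi)=-iZ_l\cT\varphi$ and
\begin{equation}\label{prod}
\int\varphi\,\psi_\zeta\psi_{\zeta'}\,dx=e^{-|b|^2}\cT\varphi(\zeta+\zeta'),\qquad b=\tfrac12\im(\zeta-\zeta').
\end{equation}

Both $\cT\varphi$ and $\overline{\cS^*u}$ have the form $e^{-c|y|^2}$ times an entire function. Such a function becomes holomorphic after multiplication by
\[
\exp\bigl(c|y|^2-c|y_0|^2+2ic\,y_0\cdot(Z-Z_0)\bigr),
\]
a factor of modulus $e^{c|y-y_0|^2}$. On sets of bounded diameter it therefore obeys the mean value inequality and the maximum principle, with uniform constants. Together with Plancherel's theorem this gives, for each $\theta\in S^2$,
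\begin{equation}\label{trace}
\int_{\theta\cdot Z=0}|\cT\varphi|^2\lesssim\int_{|\theta\cdot Z|\le1}|\cT\varphi|^2\lesssim\|\alpha^{-10}\cT\varphi\|^2\approx\int\jp{\theta\cdot x}^{-20}|e^{|x|^2}\varphi|^2dx .
\end{equation}
A \emph{packet at $z$} is a function on $\C^3$ that is supported in the unit ball about $z$ and bounded by an absolute constant. The mean value formula shows that $\psi_z=\cS a_z$ for a packet $a_z$ at $z$.

\begin{lemma}\label{green}
There is a linear operator $G$ on $\cH$ such that
\[
\cS\bigl((\zeta^2-k^2)Gu\bigr)=iku,\qquad \|wGu\|\lesssim\|u\|_\cH .
\]
\end{lemma}

\begin{proof}
By duality it suffices to show $\|\cS^*u\|\lesssim\|(\zeta^2-k^2)(kw)^{-1}\cS^*u\|$. The multiplier is bounded below on $W=\{|\zeta^2-k^2|\ge(k+|\zeta|)/10\}$. Let $\zeta_0\notin W$. Then $|\zeta_0|\ge k/2$. On the circle $\zeta=\zeta_0+e^{i\phi}\bar\zeta_0/|\zeta_0|$ we have $\zeta^2=\zeta_0^2+2e^{i\phi}|\zeta_0|+O(1)$, so the $\frac1{10}$-neighborhood of this circle lies in $W$. Hence $|\cS^*u(\zeta_0)|^2\lesssim\int_{W\cap\{|\zeta-\zeta_0|\le2\}}|\cS^*u|^2$. Integrate in $\zeta_0$.
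\end{proof}

\subsection{Averaging over pairs of frequencies}

Let
\[
\cZ=\{|y|\le4\rho,\ |\xi|\le hk\},\qquad \cZ_0=\{|y|\le3\rho,\ |\xi|\le hk/2\},\qquad \iota=h+1_{\C^3\setminus\cZ}.
\]
On $\Sigma=\{(\theta,Z)\in S^2\times\cZ:\theta\cdot Z=0\}$ we use the measure $d\lambda$, the product of $d\theta$ and Lebesgue measure on the complex plane $\theta\cdot Z=0$. For $\Gamma\subset S^2$, the $L^2(d\lambda)$ norm over $\{\theta\in\Gamma\}$ is denoted $\|\cdot\|_\Gamma$. With $(\theta,Z)\in\Sigma$ we associate
\[
z=\tfrac12Z+\theta\sqrt{k^2-Z^2/4},\qquad z'=\tfrac12Z-\theta\sqrt{k^2-Z^2/4}.
\]
Then $z^2=z'^2=k^2$ and $z+z'=Z$. Moreover,
\begin{equation}\label{zz}
z=k\theta+O(hk),\qquad z'=-k\theta+O(hk),\qquad \im(z-z')=O(h\rho).
\end{equation}
Replacing $\theta$ by $-\theta$ interchanges $z$ and $z'$. Packets at $z$ or $z'$ may depend measurably on $(\theta,Z)$.

\begin{lemma}\label{avg}
Let $a,a'$ be packets at $z,z'$. For a Hilbert--Schmidt bilinear form $\mathcal B$ on $L^2(\C^3)$,
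\[
\|\mathcal B(a,a')\|_{S^2}\lesssim k^{-1}\|\mathcal B\|_{HS}.
\]
For a bounded bilinear form $\mathcal B$ on $\cH$, $\|\mathcal B(\cS a,\cS a')\|_{S^2}\lesssim\rho^{3/2}\|\mathcal B\|$.
\end{lemma}

\begin{proof}
The square $|\mathcal B(a,a')|^2$ is bounded by a constant times the integral of the squared modulus of the kernel over $|\zeta-z|\le1$, $|\zeta'-z'|\le1$. For fixed $\zeta,\zeta'$, these conditions confine $Z$ to a ball of radius $2$ and $\theta$ to a cap of radius $O(1/k)$. This set has $\lambda$-measure $O(k^{-2})$, which proves the first claim.

All packets $a'$ are supported in one set $O$ of measure $\lesssim k^2\rho^3$. Thus $\|\cS1_O\|_{HS}\lesssim k\rho^{3/2}$, and the second claim follows from the first.
\end{proof}

Composing $\mathcal B$ with bounded operators multiplies its Hilbert--Schmidt norm by at most their norms. This is why no regularity of the conductivities will be needed. The next lemma estimates the kernels that occur. Put
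\[
\cN=\{\zeta:|\zeta^2-k^2|\le hk^2,\ |\im\zeta|\le hk\}.
\]

\begin{lemma}\label{fiber}
Fix $Z$, and write $\zeta=Z/2+r\theta+ib$ and $\zeta'=Z-\zeta$, with $r>0$, $\theta\in S^2$, $b\in\R^3$. Let $j\in\{0,1\}$. Then
\begin{equation}\label{f1}
\int_{\zeta'\in\cN}w(\zeta)^{-2j}w(\zeta')^{-2}e^{-|b|^2}d\zeta\lesssim k^2\jp\xi^{-j}.
\end{equation}
If $Z\in\cZ$ and $\zeta'\in\cN$, then $\zeta$ and $-\zeta'$ equal $k\theta+O(hk)$, so $\Pi(\zeta)$ and $\Pi(\zeta')$ equal $P_\theta+O(h)$. For $Z\in\cZ$, $1\le m\le11$ and $\Psi\ge0$,
\begin{equation}\label{f2}
\int_{\zeta'\in\cN}w(\zeta)^{-2j}w(\zeta')^{-2m}e^{-|b|^2}\Psi(\theta)\,d\zeta\lesssim k^2\int_{S^2}\alpha^{1-2m}\jp{\theta\cdot Z}^{-2j}\Psi(\theta)\,d\theta .
\end{equation}
\end{lemma}

\begin{proof}
Fix $b$, and let $\eta=\re\zeta$, $\eta'=\xi-\eta$. Then $|\eta'|\lesssim k$, and
\[
w(\zeta)\gtrsim\jp{(|\eta|^2-c)/k},\qquad w(\zeta')\gtrsim\jp{(|\eta'|^2-c')/k},
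\]
with $c,c'$ independent of $\eta$. Polar coordinates in $\eta'$ give the bound $k^2$. Integrating out rotations about $\xi$ turns $d\eta$ into $\pi(2|\xi|)^{-1}d|\eta|^2\,d|\eta'|^2$, which gives $k^2/|\xi|$ when $j=1$. This proves \eqref{f1}.

The second assertion follows from the definitions of $\cZ$ and $\cN$. In particular $r\approx k$. Let $t_+$ and $t_-$ be the real parts of $(\zeta^2-k^2)/k$ and $(\zeta'^2-k^2)/k$. Since $|\xi||y|\le k$, the imaginary parts are $\pm(r/k)\theta\cdot y+O(\jp b)$. Also
\[
\partial_rt_\pm\approx1,\qquad t_+-t_-=2(r/k)\theta\cdot\xi+O(|b|).
\]
Up to powers of $\jp b$, the weights $w(\zeta)$ and $w(\zeta')$ are therefore bounded below by $|t_+|+\alpha$ and $|t_-|+\alpha$, and the larger of these two numbers is bounded below by $\jp{\theta\cdot Z}$. Now use $\int(|t_\pm|+\alpha)^{-2}r^2dr\lesssim k^2/\alpha$ and integrate in $b$.
\end{proof}

For matrix functions $c$ on $\C^3$ and $\varphi$ on $\R^3$, define on $\Sigma$
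\[
S(c,\varphi)=\int(\cS c)^{\mathsf T}P_\theta\varphi P_\theta\,\psi_{z'}\,dx .
\]
If $\Gamma$ is a spherical cap, $2\Gamma$ and $\frac12\Gamma$ are the concentric caps of twice and half the radius.

\begin{lemma}\label{single}
Let $c=w^{-j}Ta$, where $j\in\{0,1\}$, $T$ is a fixed bounded operator on matrix valued $L^2(\C^3)$, and $a$ is a packet at $z$. If $\Gamma$ is $S^2$ or a cap of radius at least $1/\rho$, then
\begin{multline}\label{s1}
\|S(c,\varphi)\|_\Gamma\lesssim\|T\|\Bigl(\int_{2\Gamma}\int_\cZ\alpha^{-20}\jp{\theta\cdot Z}^{-2j}|P_\theta(\cT\varphi)P_\theta|^2dZ\,d\theta\Bigr)^{1/2}\\
+\|T\|\,\|\iota\jp\xi^{-j/2}\cT\varphi\| .
\end{multline}
If $j=1$ and $\varphi$ has compact support, then
\begin{multline}\label{s2}
\Bigl\|\int(\cS\Pi c)^{\mathsf T}\varphi\,\Pi(z')\psi_{z'}dx-S(c,\varphi)\Bigr\|_{S^2}\\
\lesssim\|T\|\bigl(\|\iota\jp y^2\jp\xi^{-1/2}\cT\varphi\|+k^{-1}\|\cT\varphi\|\bigr).
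\end{multline}
\end{lemma}

\begin{proof}
Write $\psi_{z'}=\cS a_{z'}$ and use \eqref{prod}. On the support of $a_{z'}$ we have $\zeta'\in\cN$ and $w(\zeta')\lesssim1$, and both $P_\theta$ and $\Pi(z')$ equal $\Pi(\zeta')+O(h)$. Each entry of such an $O(h)$ term, multiplied by $a_{z'}$, is $h$ times a packet. By Lemma~\ref{avg} and \eqref{f1}, these terms contribute at most $Ch\|T\|\|\jp\xi^{-j/2}\cT\varphi\|$.

What remains of $S(c,\varphi)$ is the form with kernel
\[
w(\zeta)^{-j}e^{-|b|^2}\,\Pi(\zeta')\,\cT\varphi(\zeta+\zeta')\,\Pi(\zeta'),
\]
evaluated at $(Ta,a_{z'})$. We may restrict $\zeta'$ to the union of the supports of the packets with $\theta\in\Gamma$. If $\zeta+\zeta'\in\cZ$, the direction in Lemma~\ref{fiber} then lies in $2\Gamma$, and we apply \eqref{f2} with $m=11$. Elsewhere we apply \eqref{f1}. Lemma~\ref{avg} gives \eqref{s1}.

For \eqref{s2}, the first factor $\Pi(\zeta')$ is replaced by $\Pi(\zeta)-\Pi(\zeta')$. This is $O(h)$ if $\zeta+\zeta'\in\cZ$. By \eqref{Pi} it is always $O(\jp y^2\jp b^2+w(\zeta)/k)$, where $y=\im(\zeta+\zeta')$. Use \eqref{f1} with $j=1$ and with $j=0$.
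\end{proof}

\subsection{Transverse components of a tensor}

Let $\ell(Z)$ be the smaller singular value of the real $3\times2$ matrix $(\xi,y)$. It is Lipschitz in $Z$, and $\ell\approx|\xi\times y|/|Z|$. Put
\[
\kappa=\frac1{1+\ell},\qquad \mu=\frac{\kappa}{\jp Z},\qquad e=\frac{\xi\times y}{|\xi\times y|},\qquad s=|\theta\times e| .
\]
If $\xi\times y=0$, let $e$ be any unit vector orthogonal to $\xi$ and $y$. On $\cZ$,
\begin{equation}\label{km}
\kappa\ge(5\rho)^{-1},\qquad \rho^{-1}\jp\xi^{-1}\lesssim\mu\le\jp\xi^{-1}.
\end{equation}
For a symmetric matrix $\Phi$ we define a norm that depends on $Z$:
\[
[\Phi]=|P_e\Phi P_e|+\kappa|\Phi P_e|+\kappa^2|\Phi| .
\]
Since $|P_\theta-P_e|\lesssim s$,
\begin{equation}\label{pol}
\begin{gathered}
|P_\theta\Phi P_\theta|\lesssim[\Phi]+s|\Phi|,\qquad |\Phi P_\theta|\lesssim\kappa^{-1}[\Phi]+s|\Phi|,\\
|P_\theta\Phi P_\theta|\lesssim(1+s/\kappa)[\Phi]+s^2|\Phi| .
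\end{gathered}
\end{equation}

\begin{lemma}\label{angle}
For $Z\in\cZ$ we have
\begin{equation}\label{sbound}
s\lesssim\kappa\bigl(\alpha+|\theta\cdot\xi|\,|y|/\jp Z\bigr)
\end{equation}
and
\[
\int_{S^2}\frac{d\theta}{\alpha\jp{\theta\cdot Z}^2}\lesssim\mu,\qquad\int_{S^2}\frac{s^2\,d\theta}{\alpha\jp{\theta\cdot Z}^2}\lesssim\mu\kappa\log\rho .
\]
\end{lemma}

\begin{proof}
If $\ell<1$, then \eqref{sbound} is trivial. Otherwise, expand $P_e\theta$ in the basis of $e^\perp$ dual to $\xi,y$. Its vectors have lengths $|y|/|\xi\times y|$ and $|\xi|/|\xi\times y|$, and \eqref{sbound} follows.

For $p,q\ge1$, the set $\{\theta:|\theta\cdot y|\le p,\ |\theta\cdot\xi|\le q\}$ has area $\lesssim pq\mu$. If $\ell<1$, one of the two conditions already gives this. If $\ell\ge1$, the set projects into a centered parallelogram in $e^\perp$ of area $4pq/|\xi\times y|$. Lifting a star-shaped subset of the unit disc to a hemisphere at most doubles its area.

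For dyadic $p,q$, the region $\alpha\approx p$, $\jp{\theta\cdot\xi}\approx q$ thus contributes $\lesssim\mu q(p+q)^{-2}$ to the first integral. The sum over $q$ is $\lesssim\mu/p$. In the second integral there is an additional factor $\min(1,\kappa(p+q))^2$, and the sum over $q$ is $\lesssim\mu\kappa$. Only $O(\log\rho)$ values of $p$ occur.
\end{proof}

At a given $Z$ the set $\Sigma$ in general contains only the directions $\pm e$. Analyticity supplies the missing components.

\begin{lemma}\label{hol}
Let $\Phi$ be symmetric, with $e^{|y|^2/4}\Phi$ entire. For $Z_0\in\cZ_0$,
\[
\mu(Z_0)[\Phi(Z_0)]^2\lesssim\int_{\Sigma\cap\{|Z-Z_0|\le C\}}|P_\theta\Phi P_\theta|^2d\lambda .
\]
If $\ell(Z_0)$ exceeds an absolute constant, the integral may be restricted to $|\theta-e(Z_0)|\le C\kappa(Z_0)$.
\end{lemma}

\begin{proof}
We may assume that $\Phi$ is holomorphic on the ball in question. First let $\ell(Z_0)\ge\ell_0$, a large absolute constant. Fix $Z_1$ with $|Z_1-Z_0|\le1$, and put $e_1=e(Z_1)$. For $u\in\C$, $|u|\le1$, let $v\in e_1^\perp$ be the real vector with $v\cdot Z_1=-u$. It is real linear in $u$, so
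\[
v=u\bar v_1+\bar uv_1,\qquad |v_1|\approx1/\ell(Z_1)\approx\kappa(Z_1).
\]
At $Z=Z_1+ue_1$ the vector $e(Z)$ is parallel to $e_1+v$. Its orthogonal complement consists of the vectors $p-(v\cdot p)e_1$ with $p\in e_1^\perp$. Put $\beta=P_{e_1}\Phi e_1$ and
\[
W(u)=P_{e_1}\Phi P_{e_1}-v\otimes\beta-\beta\otimes v+(e_1\cdot\Phi e_1)\,v\otimes v ,
\]
with $\Phi$ evaluated at $Z$. Then $|W(u)|\lesssim|P_e\Phi P_e|(Z)$. Since $\bar\partial^3W=0$, interior elliptic estimates bound $W$, $\bar\partial W$ and $\bar\partial^2W$ at $0$ by the $L^2$ norm of $W$ on the unit disc. At $u=0$,
\[
W=P_{e_1}\Phi P_{e_1},\qquad\bar\partial W=-v_1\otimes\beta-\beta\otimes v_1,\qquad\bar\partial^2W=2(e_1\cdot\Phi e_1)v_1\otimes v_1 .
\]
As $|v_1\otimes\beta+\beta\otimes v_1|\gtrsim|v_1||\beta|$, we obtain
\[
[\Phi(Z_1)]^2\lesssim\int_{|u|\le1}|P_e\Phi P_e|^2(Z_1+ue(Z_1))\,du .
\]

Integrate in $Z_1$. Since $|\nabla e|\lesssim\kappa$ is small, the maps $Z_1\mapsto Z_1+ue(Z_1)$ are uniformly bi-Lipschitz. For the same reason the norms $[\,\cdot\,]$ at $Z_1$ and $Z_0$ are comparable, so the mean value inequality applies on the left. This gives
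\[
[\Phi(Z_0)]^2\lesssim\int_{|Z-Z_0|\le2}|P_e\Phi P_e|^2dZ .
\]
On the graph $\theta=e(Z)$ we have $d\lambda=|\xi\times y|^{-1}dZ\approx\mu\,dZ$. This proves both claims when $\ell(Z_0)\ge\ell_0$.

If $\ell(Z_0)<\ell_0$, choose orthonormal vectors $p_1,p_2$ orthogonal to the leading left singular vector of $(\xi_0,y_0)$. On the circle $Z_0+u(p_1+ip_2)$, $|u|=2\ell_0$, we have $\ell_0\le\ell\lesssim1$, and hence $[\Phi]\approx|\Phi|$. Apply the first case on this circle and use the maximum principle.
\end{proof}

\section{Stability estimates for Maxwell equations}

\subsection{Reduction to a weighted estimate}

Define
\[
\delta_\rho=\sup\Bigl|\int fE_1\cdot E_2\,dx\Bigr|,
\]
where $(E_j,H_j)$ runs over the $H(\curl;B_2)$ solutions of \eqref{max} in $B_2$, with $\sigma=\sigma_j$, such that $\|e^{-\rho^2|x|^2/2}E_j\|_{L^2(B_2)}\le1$. All the stability estimates of Section 2 follow from the next one.

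\begin{proposition}\label{key}
Let $t\ge0$ and $g=e^{\rho^2|x|^2}f$. There are an absolute constant $K$ and constants $C=C(t)$, $\rho_0=\rho_0(M,t)$ such that, for $\rho\ge\rho_0$ and $\omega\ge\rho^{4K+1}$,
\[
\|g\|_{(-1/2)}\le\rho^C\bigl(\delta_\rho+\omega^{-1/2-t}\|g\|_{(t)}+\omega^{-2}\|g\|_\infty\bigr).
\]
\end{proposition}

A dilation by $\rho$ changes each term only by powers of $\rho$. Until the end of the proof we therefore put $k=\omega/\rho$ and replace $\sigma_j$ by $\rho^{-1}\sigma_j(x/\rho)$. Then
\[
\supp\sigma_j\subset\overline{B_\rho},\qquad\|\sigma_j\|_\infty\le\tau:=M/\rho,\qquad g=e^{|x|^2}f,
\]
and the electric fields solve
\begin{equation}\label{cc}
\curl\curl E-k^2E=ik\sigma_jE\quad\text{in }B_{2\rho}.
\end{equation}
Let $\cH_\rho=L^2(B_{2\rho},e^{-|x|^2}dx)$. Let $\delta$ be the norm of the form $\int fE_1\cdot E_2$ on pairs of $H(\curl)$ solutions of \eqref{cc}, taken with the norm of $\cH_\rho$. Put
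\[
\mathcal R=\delta+k^{-1/2-t}\|g\|_{(t)}+k^{-2}\|g\|_\infty .
\]
We must prove $\|g\|_{(-1/2)}\le\rho^C\mathcal R$.

We call a quantity \emph{negligible}, and denote it by $\cE$, if it is
\[
\lesssim\rho^{C_0}h\|g\|_{(-1/2)}+\rho^C\mathcal R,
\]
where $C_0$ is an absolute constant \emph{independent of $K$}. Multiplication by an absolute power of $\rho$ preserves this property. It suffices to show that $\|g\|_{(-1/2)}$ is negligible, for then we choose $K>C_0$ and absorb the first term.

Splitting the Fourier transform of $g$ at $|\xi|=k$ and using $k\ge h^{-4}$ shows that $(hk)^{-1}\|g\|_{(0)}$ is negligible. Put $F=\cT f$. For a function $\Phi$ on $\C^3$, let $\Phi^\sharp=|\Phi|*\jp Z^{-K-40}$. The mean value inequality gives $|F|\lesssim F^\sharp$.

\begin{lemma}\label{tail}
We have $\|\jp\xi^{-1/2}F\|\approx\|g\|_{(-1/2)}$. The norms
\[
\|1_{\C^3\setminus\cZ_0}\jp y^4\jp\xi^{-1/2}F\|,\qquad\|\iota\jp y^4\jp\xi^{-1/2}F^\sharp\|
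\]
are negligible.
\end{lemma}

\begin{proof}
By \eqref{T}, $\int|F|^2dy$ is, up to a reflection, the convolution of $|\hat g|^2$ with a Gaussian. Hence $\|\jp\xi^rF\|\approx\|g\|_{(r)}$ for $r=-1/2,0,t$. For $|y|\ge3\rho$ the support condition gives
\[
\|ge^{-|x+y/2|^2}\|_{(r)}\lesssim e^{-c|y|^2}\|g\|_{(r)}.
\]
For $|\xi|\ge hk/2$ we use $\jp\xi^{-1/2}\lesssim(hk)^{-1/2-t}\jp\xi^t$. This bounds the first norm, and shows that $\|\jp y^4\jp\xi^{-1/2}F\|\lesssim\rho^4\|g\|_{(-1/2)}$. The bound for the second norm follows by Young's inequality, because $\cZ_0$ is at distance at least $\rho$ from the complement of $\cZ$.
\end{proof}

\subsection{Construction of CGO solutions}

Write $X=\cS\Pi w^{-1}=X^{n}+X^{o}$, where $X^n=X1_\cN$. As operators from $L^2(\C^3)$ to $\cH_\rho$,
\begin{equation}\label{X}
\|X^n\|\lesssim1,\qquad\|X^o\|\lesssim(hk)^{-1}.
\end{equation}
The first bound is clear. If $\zeta\notin\cN$ and $|\im\zeta|\le hk$, then $w\ge hk$, and \eqref{Pi} gives $|\Pi|/w\lesssim(hk)^{-1}$. If $|\im\zeta|>hk$, then $|\Pi|/w\lesssim\jp{\im\zeta}^2$, while $e^{-|x+\im\zeta|^2/2}\le e^{-|\im\zeta|^2/8}$ on $B_{2\rho}$. By Plancherel's theorem in $\re\zeta$, this part is exponentially small.

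\begin{proposition}\label{cgo}
Let $\rho/M$ be large enough. There are linear operators $T_j:\cH_\rho\to L^2(\C^3)$, acting on vector fields, with $\|T_j\|\lesssim\tau$ and the following property. If $E^0$ is a smooth solution of $\curl\curl E^0=k^2E^0$ in $\R^3$, and
\[
c=w^{-1}T_jE^0,\qquad E=E^0+\cS\Pi c,
\]
then $E\in H(\curl;B_{2\rho})$ solves \eqref{cc}, $\|E\|_{\cH_\rho}\le2\|E^0\|_{\cH_\rho}$, and
\begin{equation}\label{helm}
(-\Delta-k^2)\cS c=ik\sigma_jE\quad\text{in }\R^3 .
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{green} and \eqref{X}, the operator $XwG\sigma_j$ has norm $\lesssim\tau$ on $\cH_\rho$. Put
\[
E=(I-XwG\sigma_j)^{-1}E^0,\qquad T_jE^0=wG(\sigma_jE).
\]
Then \eqref{helm} holds. Equation \eqref{cc} follows from
\[
(\curl\curl-k^2)(\Pi(\zeta)p\,\psi_\zeta)=(\zeta^2-k^2)p\,\psi_\zeta,\qquad p\in\C^3 .
\]
Finally, $\curl\cS\Pi c=\cS(i\zeta\times c)$ belongs to $\cH$, because $|\zeta|\le kw$.
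\end{proof}

For $(\theta,Z)\in\Sigma$, apply this to the columns of $\Pi(z)\psi_z$ and $\Pi(z')\psi_{z'}$. We obtain matrix solutions
\[
E_1=\Pi(z)\psi_z+r_1,\qquad E_2=\Pi(z')\psi_{z'}+r_2,\qquad r_j=\cS\Pi c_j .
\]
Here $wc_1$ and $wc_2$ are the images of packets at $z$ and $z'$ under fixed operators of norm $\lesssim\tau$.

\subsection{Stability estimates}

Put $L=(\log\rho)^{1/2}$ and
\[
A^2=\int_\cZ\mu[F]^2dZ,\qquad N_r^2=\int_\cZ\mu\kappa^{2r}|F|^2dZ,\qquad Q=A+LN_{1/2}.
\]
By \eqref{pol} and Lemma~\ref{angle},
\begin{equation}\label{Q}
\int_{S^2}\int_\cZ\frac{|P_\theta FP_\theta|^2}{\alpha\jp{\theta\cdot Z}^2}\,dZ\,d\theta\lesssim Q^2 .
\end{equation}
Let $S_1=S(c_1,f)$. Define $S_2$ in the same way, with $c_2$ in place of $c_1$ and with $z,z'$ interchanged.

\begin{lemma}\label{first}
For $\rho/M$ large enough,
\begin{equation}\label{ident}
\|P_\theta FP_\theta+S_1+S_2^{\mathsf T}\|_{S^2}\lesssim\tau^2Q+\cE
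\end{equation}
and
\begin{equation}\label{AQ}
Q\lesssim L\rho^{1/2}N_1+\cE,\qquad A\lesssim ML\rho^{-1/2}N_1+\cE .
\end{equation}
\end{lemma}

\begin{proof}
The entries of $\int E_1^{\mathsf T}fE_2$ are values of a bilinear form of norm at most $4\delta$ on the free solutions. Extend this form to $\cH_\rho$ by orthogonal projection. Lemma~\ref{avg} gives $\|\int E_1^{\mathsf T}fE_2\|_{S^2}\lesssim\rho^{3/2}\delta$.

We expand this integral. By \eqref{prod} and \eqref{zz}, the term without $r_1,r_2$ is $P_\theta FP_\theta+O(h|F|)$. The error is negligible by \eqref{trace}, since $\{\theta:|\theta\cdot Z|\le1\}$ has area $\lesssim\jp\xi^{-1}$. By \eqref{s2} and Lemma~\ref{tail}, the two terms linear in $r_1,r_2$ are $S_1$ and $S_2^{\mathsf T}$, up to negligible errors.

In $\int r_1^{\mathsf T}fr_2$ we split each $X$ into $X^n+X^o$. The term with two factors $X^n$ has kernel
\[
\frac{e^{-|b|^2}\,\Pi(\zeta)F(\zeta+\zeta')\Pi(\zeta')}{w(\zeta)w(\zeta')},\qquad\zeta,\zeta'\in\cN .
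\]
By Lemma~\ref{avg}, Lemma~\ref{fiber} with $j=m=1$, and \eqref{Q}, its norm is $\lesssim\tau^2Q+\cE$.

The form $(u,c)\mapsto\int fu\cdot X^nc$ on $\cH_\rho\times L^2(\C^3)$ has squared Hilbert--Schmidt norm
\[
\lesssim\int\!\!\int_\cN|g(x)|^2e^{-|x+\im\zeta|^2}w^{-2}\,d\zeta\,dx\lesssim k^2\|g\|_{(0)}^2 .
\]
The mixed terms therefore contribute $\lesssim(hk)^{-1}\|g\|_{(0)}$. By the second part of Lemma~\ref{avg}, the term with two factors $X^o$ contributes $\lesssim\rho^{3/2}(hk)^{-2}\|g\|_\infty$. Both are negligible, which proves \eqref{ident}.

By \eqref{s1} and \eqref{Q}, $\|S_j\|_{S^2}\lesssim\tau Q+\cE$. Integrate Lemma~\ref{hol} over $\cZ_0$, and use Lemma~\ref{tail} on $\cZ\setminus\cZ_0$. This gives
\[
A\lesssim\|P_\theta FP_\theta\|_{S^2}+\cE\lesssim\tau(A+LN_{1/2})+\cE .
\]
Absorb $\tau A$, and note that $N_{1/2}\lesssim\rho^{1/2}N_1$ by \eqref{km}.
\end{proof}

For scalar $f$ we have $[F]\approx|F|$, and this lemma would finish the proof. For a tensor we know only that $N_1\lesssim\rho A$. We need a better description of $S_1$ and $S_2$.

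Fix $1/\rho\le\gamma\le1$, and cover $S^2$ by caps $\frac12\Gamma$, where each $\Gamma$ has radius $\gamma$ and the caps $2\Gamma$ have bounded overlap.

\begin{lemma}\label{second}
There are matrix functions $\Phi_\Gamma$ on $\C^3$, with $e^{|y|^2/4}\Phi_\Gamma$ entire, such that
\begin{align}
\Bigl(\sum_\Gamma\|S_1-P_\theta\Phi_\Gamma P_\theta\|_\Gamma^2\Bigr)^{1/2}&\lesssim\gamma M(A+LN_{3/2})+(\tau^2+\gamma\tau)Q+\cE,\label{sec1}\\
\Bigl(\sum_\Gamma\int_\Gamma\int_{|\theta\cdot Z|\le1}|\Phi_\Gamma|^2dZ\,d\theta\Bigr)^{1/2}&\lesssim\tau N_0+\cE .\label{sec2}
\end{align}
The same holds for $S_2$.
\end{lemma}

\begin{proof}
Let $\theta_0$ be the center of $\Gamma$. We solve the equation $2\theta_0\cdot\nabla U=f$ approximately. Put
\[
\Lambda(\xi)=\gamma\rho\jp{\xi/\rho}\jp{\xi/k},\qquad\widetilde U=\tfrac12\bigl(\theta_0\cdot\nabla+\Lambda(-i\nabla)\bigr)^{-1}g,\qquad U=e^{-|x|^2}\widetilde U .
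\]
Let $\varphi_0=f-2\theta_0\cdot\nabla U$, and $\varphi_l=\gamma\partial_lU$ for $l=1,2,3$. Then
\begin{equation}\label{phi0}
e^{|x|^2}\varphi_0=2\Lambda(-i\nabla)\widetilde U+4(\theta_0\cdot x)\widetilde U .
\end{equation}
Test \eqref{helm} against $P_\theta UP_\theta\psi_{z'}$, using
\[
(ik)^{-1}(-\Delta-k^2)(U\psi_{z'})=\bigl(ik^{-1}\Delta U-2k^{-1}z'\cdot\nabla U\bigr)\psi_{z'} .
\]
For $\theta\in\Gamma$ we have $-z'/k=\theta_0+O(\gamma)$. Hence there are bounded scalar functions $b_l$ on $\Sigma\cap\{\theta\in\Gamma\}$ such that
\begin{equation}\label{dec}
\begin{split}
S_1={}&\sum_{l=0}^3b_lS(c_1,\varphi_l)-ik^{-1}S(c_1,\Delta U)+S(c',U)\\
&+\int\Pi(z)\sigma_1P_\theta UP_\theta\,\psi_z\psi_{z'}\,dx .
\end{split}
\end{equation}
Here $c'$ is the multiple of $\cS^*(\sigma_1r_1)$ for which $\cS c'=\sigma_1r_1$. It is the image of a packet at $z$ under a fixed operator of norm $\lesssim\tau^2$.

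\emph{Bounds for the transforms.} For $\theta\in2\Gamma$, let $n=(\Lambda+|\theta\cdot\xi|)^{-1}$. Since $\Lambda\ge1$ and $\gamma|\xi|\le\Lambda$, the symbol defining $\widetilde U$ and each of its derivatives are $O(n)$. Between $\xi$ and $\xi'$, both $n$ and $\Lambda$ change by a factor $\lesssim\jp{\xi-\xi'}^2$.

Move the Fourier multiplier onto the Gaussian in \eqref{T}. This expresses $\cT U(Z)$ as the transform \eqref{T} of $f$, with the Gaussian replaced by $n(\xi)$ times a function in a bounded subset of the Schwartz space. Expanding that function in translated and modulated Gaussians (the change of window inequality \cite[Lemma~11.3.3]{G}) gives
\begin{equation}\label{TU}
|P(\cT U)P'|\lesssim n\,(PFP')^\sharp
\end{equation}
for all constant matrices $P,P'$. Apply the same argument to \eqref{phi0}, writing $x=(x+y/2)-y/2$. For $l=0,\dots,3$ we get
\[
|P(\cT\varphi_l)P'|\lesssim(\Lambda+\gamma|y|+|\theta\cdot y|)\,n\,(PFP')^\sharp .
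\]
The factor in front of $(PFP')^\sharp$ is $\lesssim\alpha\Lambda n$ on $\cZ$, and $\lesssim\jp y$ everywhere. We also have
\[
n\lesssim\rho\jp\xi^{-1},\qquad k^{-1}|\cT\Delta U|\lesssim\rho\,\iota\jp y^2F^\sharp .
\]
By Lemma~\ref{tail}, the last term of \eqref{s1} is negligible in each application below. Since $\int\jp{\theta\cdot\xi}^{-2}d\theta\lesssim\jp\xi^{-1}$, the whole term containing $\Delta U$ is negligible. There are $O(\rho^2)$ caps, so sums of negligible terms over $\Gamma$ are negligible.

The weights $\alpha^{-9}\jp{\theta\cdot Z}^{-1}\Lambda n$ and $\alpha^{-10}n$ change by a factor $\lesssim\jp{Z-Z'}^{14}$ between $Z$ and $Z'$. By Young's inequality we may drop the operation $\sharp$ in norms with these weights. Both weights are $\lesssim\alpha^{-9}\jp{\theta\cdot Z}^{-1}$, so the resulting integrals over $Z\notin\cZ$ are negligible. We can now estimate the other terms of \eqref{dec}. All bounds refer to square sums over $\Gamma$.

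\emph{The terms containing $\varphi_l$.} On $\cZ$ we have $\Lambda|y|/\jp Z\lesssim\gamma\rho$. Thus \eqref{sbound} gives $\Lambda ns\lesssim\gamma\rho\,\kappa\alpha$, and the last inequality in \eqref{pol} gives
\[
\Lambda n|P_\theta FP_\theta|\lesssim\gamma\rho\,\alpha\bigl([F]+\kappa s|F|\bigr).
\]
By \eqref{s1} with $j=1$ and Lemma~\ref{angle}, these terms contribute
\[
\lesssim\tau\gamma\rho(A+LN_{3/2})+\cE .
\]

\emph{The term $S(c',U)$.} By \eqref{s1} with $j=0$, \eqref{TU} and \eqref{Q}, it contributes $\lesssim\tau^2Q+\cE$.

\emph{The last term.} Put $\Phi_\Gamma=\cT(\sigma_1P_{\theta_0}U)$. By \eqref{prod} and \eqref{zz}, the last term of \eqref{dec} differs from $P_\theta\Phi_\Gamma P_\theta$ by
\[
O\bigl(|\cT(\sigma_1(P_\theta-P_{\theta_0})UP_\theta)|+h|\cT(\sigma_1P_\theta UP_\theta)|\bigr).
\]
Fix $\theta\in\Gamma$. By \eqref{trace} and $|\sigma_1|\lesssim\tau$, the norm of this difference on the plane $\theta\cdot Z=0$ is $\lesssim\gamma\tau\|\alpha^{-10}(\cT U)P_\theta\|$. By \eqref{TU}, the bound for $|FP_\theta|$ in \eqref{pol}, and Lemma~\ref{angle}, the difference contributes $\lesssim\gamma\tau(\rho A+Q)+\cE$. Since $\tau\rho=M$, we have proved \eqref{sec1}.

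In the same way, \eqref{trace} gives
\[
\int_{|\theta\cdot Z|\le1}|\Phi_\Gamma|^2dZ\lesssim\tau^2\|\alpha^{-10}\cT U\|^2 .
\]
Now \eqref{TU} and Lemma~\ref{angle} give \eqref{sec2}. For $S_2$, replace $\theta$ by $-\theta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
We estimate $N_1$. The region $\kappa\ge\rho^{-1/4}$ contributes at most $\rho^{1/4}A$, and the contribution of $\cZ\setminus\cZ_0$ is negligible. The rest is covered by $O(\log\rho)$ sets
\[
Y_\gamma=\{Z\in\cZ_0:\gamma/2<C_1\kappa(Z)\le\gamma\},\qquad\gamma\text{ dyadic},\quad\rho^{-1}\le\gamma\le2C_1\rho^{-1/4},
\]
where $C_1\ge5$ is a large absolute constant.

Fix $\gamma$, and let $Y_\Gamma=\{Z\in Y_\gamma:e(Z)\in\frac12\Gamma\}$. Let $\Phi^0_\Gamma$ be the symmetric part of the sum of the two functions that Lemma~\ref{second} assigns to $S_1$ and $S_2$. If $C_1$ is large, Lemma~\ref{hol} uses only directions in $\Gamma$ at points of $Y_\Gamma$. Therefore
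\[
\gamma^4\int_{Y_\Gamma}\mu|F+\Phi^0_\Gamma|^2dZ\lesssim\|P_\theta(F+\Phi^0_\Gamma)P_\theta\|_\Gamma^2 .
\]
We estimate the right side by taking symmetric parts in \eqref{ident} and \eqref{sec1}.

For $Z\in Y_\Gamma$, the set $\{\theta\in\Gamma:|\theta\cdot Z|\le1\}$ projects onto an ellipse in $e^\perp$ of area $\pi/|\xi\times y|\approx\mu$. Hence \eqref{sec2} bounds $\sum_\Gamma\int_{Y_\Gamma}\mu|\Phi^0_\Gamma|^2$. Combining these bounds and using $\gamma\ge1/\rho$, we find
\[
\Bigl(\int_{Y_\gamma}\mu\kappa^2|F|^2dZ\Bigr)^{1/2}\lesssim M(A+LN_{3/2})+\frac{M^2}{\rho}Q+\gamma\tau N_0+\cE .
\]
Here $\gamma\tau N_0\lesssim M\rho^{-1/4}N_1$ by \eqref{km}. Since $N_2\le A$,
\[
N_{3/2}\le(N_1A)^{1/2}\le\rho^{-1/4}N_1+\rho^{1/4}A .
\]
Insert \eqref{AQ} and sum the squares over $\gamma$. The result is
\[
N_1\lesssim M^2L^3\rho^{-1/4}N_1+\cE .
\]
For $\rho\ge\rho_0(M,t)$ the first term on the right is absorbed, so $N_1$ is negligible. By Lemma~\ref{tail} and \eqref{km}, $\|g\|_{(-1/2)}\lesssim\rho^{3/2}N_1+\cE$. Thus $\|g\|_{(-1/2)}$ is negligible, as required.
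\end{proof}

\subsection{Proofs of the main results}\label{proofs}

We return to the original variables, and constants may now depend on $M$. Let $(E,H)$ solve \eqref{max} in $B_2$. Test $\curl\curl E=(\omega^2+i\omega\sigma)E$ with $\chi^2e^{-\rho^2|x|^2}\bar E$, where $\chi$ is a cutoff. For $\omega\ge\rho^2$ this gives
\begin{equation}\label{cacc}
\|e^{-\rho^2|x|^2/2}H\|_{L^2(B_{3/2})}\le C\|e^{-\rho^2|x|^2/2}E\|_{L^2(B_2)} .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $\rho=\rho_0$. We may assume that $\omega\ge\rho^{4K+1}$, since \eqref{est} is trivial for bounded $\omega$. For solutions $(E_j,H_j)$, the symmetry of $\sigma_2$ gives
\begin{align*}
\int fE_1\cdot E_2={}&\int_\Omega(\curl H_1\cdot E_2-H_1\cdot\curl E_2)\\
&+\int_\Omega(\curl E_1\cdot H_2-E_1\cdot\curl H_2).
\end{align*}
The right side depends on $(E_1,H_1)$ only through its tangential traces, and it vanishes if these lie in $\mathcal C_2$. It is therefore at most $C\omega\epsilon$ times the product of the $H(\curl;\Omega)$ norms of the two solutions. By \eqref{max} and \eqref{cacc}, $\delta_\rho\le C\omega\epsilon$. Apply Proposition~\ref{key}. For fixed $\rho$, the norms of $f$ and $g$ are comparable.
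\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Part (a) is immediate. For (b), let $\chi$ be the sum of copies of one nonnegative bump function, rescaled to lie inside the cubes. By interpolation, $\|\chi f\|_{(1/2)}\le Cd^{-1/2}\|f\|_{(0)}$. Testing $f$ against $\chi\bar f$ gives
\[
\|f\|_{(0)}\le Cd^{-1/2}\|f\|_{(-1/2)}.
\]
Also $\|f\|_\infty\le d^{-3/2}\|f\|_{(0)}$. Thus \eqref{est} with $t=0$ yields
\[
\|f\|_{(0)}\le Cd^{-1/2}\omega\epsilon+C\bigl((\omega d)^{-1/2}+(\omega d)^{-2}\bigr)\|f\|_{(0)} .
\]
The last term is absorbed when $\omega d$ is large.
\end{proof}

We turn to near field data. Let $R_0$ be the outgoing solution operator of \eqref{source} with zero conductivity. It is built from the outgoing Helmholtz resolvent, whose derivatives of order $m\le2$ have norm $O(\omega^{m-1})$ on $L^2(B_2)$. Hence $R_0$ is bounded on $L^2(B_2)$, uniformly in $\omega\ge1$. Poynting's theorem gives $\re\int R_0J\cdot\bar J\ge0$.

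Let $\sigma_j$ act on the electric component. Then $I+\sigma_j^{1/2}R_0\sigma_j^{1/2}$ has an inverse of norm at most $1$. So \eqref{source} has a unique outgoing solution, given by
\[
R_j=R_0-R_0\sigma_j^{1/2}(I+\sigma_j^{1/2}R_0\sigma_j^{1/2})^{-1}\sigma_j^{1/2}R_0 ,
\]
and $R_j$ is uniformly bounded on $L^2(B_2)$. These operators are symmetric for the pairing $\langle(E,H),(J^e,J^m)\rangle=\int(E\cdot J^e-H\cdot J^m)$. Consequently, if $R_jJ_j=(E_j,H_j)$, then
\begin{equation}\label{rec}
\langle(R_2-R_1)J_1,J_2\rangle=\int fE_1\cdot E_2 .
\end{equation}
If $(E_j,H_j)$ solves \eqref{max} in $B_2$ and $\chi\in C_0^\infty(B_{3/2})$, then
\begin{equation}\label{cut}
\chi(E_j,H_j)=R_jJ_j,\qquad J_j=(-\nabla\chi\times H_j,\ \nabla\chi\times E_j).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{near}]
Take $\rho=\rho_0$, and $\chi=1$ near $\overline{B_1}$. Then \eqref{cacc}, \eqref{rec} and \eqref{cut} give $\delta_\rho\le C\epsilon_D$. The estimate follows as in Theorem~\ref{main}.

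For the example, let $0\ne\chi_1\in C_0^\infty(\Omega)$ with $0\le\chi_1\le1$, and let $\chi_2\in C_0^\infty(\Omega)$ equal $1$ on $\supp\chi_1$. Put
\[
\sigma_1=\chi_1(1+\cos4\omega x_1)I,\qquad\sigma_2=\chi_1I .
\]
Then $\|f\|_{(-1/2)}\approx\omega^{-1/2}$. Let $J_j$ be supported in $D$ with norm $1$. The operator in \eqref{source} with zero conductivity maps $\chi_jR_jJ_j$ to a function of norm $O(1)$. For $|\xi|\ge3\omega/2$ its symbol has an inverse of norm $O(1/\omega)$. Thus, up to $O(1/\omega)$ in $L^2$, the Fourier transform of $\chi_jE_j$ is supported in $|\xi|\le3\omega/2$. The product of two functions with this Fourier support is orthogonal to $\cos4\omega x_1$. By \eqref{rec}, $\epsilon_D\le C/\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
Choose $0<b<1/5$ such that the compact set $\overline\Omega\cap\{|x|^2\ge1-5b\}$ lies in $V$. Take $\chi\in C_0^\infty(V\cap\{|x|^2<1+b\})$ equal to $1$ near this set. Then
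\[
\supp\nabla\chi\subset D\cup\{|x|^2<1-5b\}.
\]
Let $E_j$ be as in the definition of $\delta_\rho$. By \eqref{cacc}, the source $J_j$ in \eqref{cut} has norm at most $Ce^{\rho^2(1+b)/2}$ on $D$, and at most $Ce^{\rho^2(1-5b)/2}$ off $D$. Moreover, $(1-\chi^2)f$ is supported in $|x|^2\le1-5b$. By \eqref{rec} and the uniform bound for $R_j$,
\[
\delta_\rho\le C\bigl(e^{\rho^2(1+b)}\epsilon_D+e^{\rho^2(1-2b)}\bigr).
\]
Let $\eta=\epsilon_D+\omega^{-1/2}$, and let $\chi_0$ be supported in $|x|^2>1-b$. Apply Proposition~\ref{key} with $t=0$, and multiply $g$ by $\chi_0e^{-\rho^2|x|^2}$. This gives
\[
\|\chi_0f\|_{(-1/2)}\le C\rho^C\bigl(e^{2b\rho^2}\eta+e^{-b\rho^2}\bigr).
\]
We may assume that $\eta$ is small. Choose $\rho$ so that $e^{-3b\rho^2}=\eta$. Then $\rho\ge\rho_0$ and $\omega\ge\eta^{-2}\ge\rho^{4K+1}$, so this choice is admissible. The right side is at most $C|\log\eta|^C\eta^{1/3}\le C\eta^{1/4}$.
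\end{proof}

\section{Conclusion}

At high frequency, an upper bound is the only a priori information needed to determine a conductivity tensor stably. This removes the smallness assumption of \cite{ILW}, together with the assumptions of smoothness, isotropy and agreement near the boundary.

Some questions remain. Unlike the remainder in \cite{ILW}, ours does not tend to zero with $\epsilon$ at a fixed frequency, and we do not claim exact uniqueness at one frequency for general bounded tensors. Our constants are exponential in a power of $M$, and we have not tried to optimize them. Theorem~\ref{local} gives information only near the measurement site and imposes no condition on the rest of the boundary, so the partial data problem with a perfectly conducting inaccessible part is not settled here. Finally, the proof relies on exact exponential solutions. A variable permittivity or permeability would require a substitute for them.

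\begin{thebibliography}{99}

\bibitem{A} G. Alessandrini, \emph{Stable determination of conductivity by boundary measurements}, Appl. Anal., \textbf{27} (1988), 153--172.

\bibitem{Ca} P. Caro, \emph{Stable determination of the electromagnetic coefficients by boundary measurements}, Inverse Problems, \textbf{26} (2010), 105014.

\bibitem{CR} P. Caro and K. M. Rogers, \emph{Global uniqueness for the Calder\'on problem with Lipschitz conductivities}, Forum Math. Pi, \textbf{4} (2016), e2.

\bibitem{CFKU} C. I. C\^arstea, A. Feizmohammadi, K. Krupchyk and G. Uhlmann, \emph{The anisotropic Calder\'on problem and its linearizations from local boundary measurements}, arXiv:2612.32591.

\bibitem{G} K. Gr\"ochenig, \emph{Foundations of Time-Frequency Analysis}, Birkh\"auser, Boston, 2001.

\bibitem{HT} B. Haberman and D. Tataru, \emph{Uniqueness in Calder\'on's problem with Lipschitz conductivities}, Duke Math. J., \textbf{162} (2013), 497--516.

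\bibitem{I} V. Isakov, \emph{Increasing stability for the Schr\"odinger potential from the Dirichlet-to-Neumann map}, Discrete Contin. Dyn. Syst. Ser. S, \textbf{4} (2011), 631--640.

\bibitem{ILW} V. Isakov, R.-Y. Lai and J.-N. Wang, \emph{Increasing stability for the conductivity and attenuation coefficients}, SIAM J. Math. Anal., \textbf{48} (2016), 569--594.

\bibitem{ILX} V. Isakov, S. Lu and B. Xu, \emph{A linearised inverse conductivity problem for the Maxwell system at a high frequency}, J. Comput. Phys., \textbf{455} (2022).

\bibitem{INUW} V. Isakov, S. Nagayasu, G. Uhlmann and J.-N. Wang, \emph{Increasing stability of the inverse boundary value problem for the Schr\"odinger equation}, Contemp. Math., \textbf{615} (2014).

\bibitem{KUW} P.-Z. Kow, G. Uhlmann and J.-N. Wang, \emph{Optimality of increasing stability for an inverse boundary value problem}, arXiv:2102.11532.

\bibitem{LTS} T. Liimatainen, W. Trad and M. Salo, \emph{Improved stability of low Fourier modes in inverse problems for potentials}, arXiv:2608.20673.

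\bibitem{M} N. Mandache, \emph{Exponential instability in an inverse problem for the Schr\"odinger equation}, Inverse Problems, \textbf{17} (2001), 1435--1444.

\bibitem{NUW} S. Nagayasu, G. Uhlmann and J.-N. Wang, \emph{Increasing stability in an inverse problem for the acoustic equation}, Inverse Problems, \textbf{29} (2013), 025012.

\bibitem{NS} R. Novikov and V. Sharafutdinov, \emph{On the problem of polarization tomography: I}, Inverse Problems, \textbf{23} (2007), 1229--1257.

\bibitem{O2} OpenAI, \emph{Nonuniqueness for bounded measurable scalar conductivities in three dimensions}, preprint, September 23, 2026, github.com/openai/math.

\bibitem{O1} OpenAI, \emph{Smooth anisotropic uniqueness in the Calder\'on problem from one boundary patch}, preprint, September 24, 2026, github.com/openai/math.

\bibitem{OPS} P. Ola, L. P\"aiv\"arinta and E. Somersalo, \emph{An inverse boundary value problem in electrodynamics}, Duke Math. J., \textbf{70} (1993), 617--653.

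\bibitem{QXZZ} D. Qiu, X. Xu, R. Zhao and Y. Zhao, \emph{Increasing stability for inverse medium scattering with multi-frequency data in two dimensions}, arXiv:2612.34623.

\bibitem{R} L. Rondi, \emph{A remark on a paper by Alessandrini and Vessella}, Adv. in Appl. Math., \textbf{36} (2006), 67--69.

\bibitem{SU} J. Sylvester and G. Uhlmann, \emph{A global uniqueness theorem for an inverse boundary value problem}, Ann. of Math., \textbf{125} (1987), 153--169.

\bibitem{UV} G. Uhlmann and A. Vasy, \emph{The inverse problem for the local geodesic ray transform}, Invent. Math., \textbf{205} (2016), 83--120.

\bibitem{UZ} G. Uhlmann and J. Zhai, \emph{Invertibility of local geodesic transverse and mixed ray transforms I: basic cases}, preprint, 2024.

\end{thebibliography}
\end{document}
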